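# A short proof of the characterization of Prony structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunis, Römer and von der Ohe characterized Prony structures as the families of matrices that factor injectively through evaluation maps. We prove this theorem from a single product formula, with no commutative algebra. The same proof gives the relative version on algebraic sets, and it identifies the exact condition under which the characterization holds. We also prove their other main result, Möller's theorem on Gröbner bases, without normal sets or auxiliary lemmas.

## 1. The theorem and earlier proofs

Let $K$ be any field and $S=K[x_1,\dots,x_n]$. We identify $\alpha\in\mathbb N^n$ with the monomial $x^\alpha$, and write $S_J$ for the span of a set $J$ of monomials. For $U\subseteq S$, let $Z(U)\subseteq K^n$ be the set of common zeros of $U$. For $X\subseteq K^n$, let $I(X)$ be the ideal of polynomials vanishing on $X$.

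In [KRO], a vector $f$ is expanded in a basis whose elements are labelled by distinct points of $K^n$. The labels occurring in the expansion form a finite set $X=\operatorname{supp}_u(f)$. The vector $f$ enters the theorem only through $X$, so we take the following data.

- A finite set $X\subseteq K^n$.
- Finite sets $J_d\subseteq\mathbb N^n$, for $d\in\mathbb N$, which from some index on form an increasing chain with union $\mathbb N^n$.
- Finite sets $R_d$ and matrices $Q_d\in K^{R_d\times J_d}$, regarded as linear maps $S_{J_d}\to K^{R_d}$.

The condition on $(J_d)$ is the one used in the proof in [KRO]. Its wording there also admits a weaker reading, which we settle in §3.2.

Let $e_d\colon S_{J_d}\to K^X$ be the evaluation map $p\mapsto(p(a))_{a\in X}$.

**Theorem 1** ([KRO, Theorem 2.4]). *The following are equivalent.*

(i) *$(Q_d)$ is a Prony structure. That is, for all large $d$,*
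$$Z(\ker Q_d)=X\quad\text{and}\quad\ker e_d\subseteq\ker Q_d.$$

(ii) *For all large $d$, there is an injective linear map $\eta_d\colon K^X\to K^{R_d}$ with $Q_d=\eta_d\circ e_d$.*

(iii) *For all large $d$, $\ker Q_d=\ker e_d$.*

This is the central theorem of [KRO]. Their results on exponential, character, Chebyshev and Gaussian sums all rest on it.

### Earlier proofs

The simplest earlier proof of Theorem 1 that I know is the original one. It has two separate inputs.

- Lemma 2.1 of [KRO] uses Hilbert's basis theorem to generate $I(X)$ in bounded degree. It then uses the fact that finite sets are Zariski closed.
- Lemma 2.3 of [KRO] is Lagrange interpolation.

The proof then constructs $\eta_d$ and shows in a further step that it is injective.

There are two earlier routes to the identity $Z(\ker e_d)=X$. Kunis, Peter, Römer and von der Ohe [KPRO, Theorem 3.1] use comaximality to write $I(X)$ as a product of maximal ideals, so that it is generated by products of $|X|$ linear factors. Kunis, Möller and von der Ohe [KMO, Theorem 3.3] obtain a finer degree bound using normal sets, Dickson's lemma and Gröbner bases. All three arguments first produce generators of $I(X)$.

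### What is new

1. **A proof of Theorem 1 that uses no ideals (§2).** We form the Lagrange product at every point $y\in K^n$, whether or not $y\in X$. This one formula replaces both lemmas above. Comparing kernels first also removes the separate injectivity argument.
2. **The exact hypothesis (§3).** The one property that this proof uses is necessary as well as sufficient. It gives the relative theorem [KRO, Theorem 6.8] at once, and it repairs a small gap in the wording of the original statement.
3. **A direct proof of Möller's theorem [KRO, Theorem 3.10] (§4).** It dispenses with both preparatory lemmas of the original proof.

The ingredients are classical. In particular, the products below are, up to scalars, those of [KPRO] and of the textbook proof of Lagrange interpolation. The simplification lies in showing that nothing else is needed.

## 2. Proof of Theorem 1

Take $d$ so large that $W=S_{J_d}$ contains all polynomials of degree at most $|X|$. We prove that the three conditions are equivalent for each such $d$, and drop the index $d$.

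For $y\in K^n$ and $a\in X\setminus\{y\}$, choose a coordinate $j=j(a,y)$ with $a_j\ne y_j$. Put
$$
p_y=\prod_{a\in X\setminus\{y\}}\frac{x_j-a_j}{y_j-a_j},\tag{1}
$$
where an empty product is $1$. Then, for every $y$,
$$
p_y\in W,\qquad p_y(y)=1,\qquad p_y=0\ \text{ on }X\setminus\{y\}.\tag{$*$}
$$

**(i) ⇒ (iii).** Since $Z(\ker Q)=X$, every element of $\ker Q$ vanishes on $X$. So $\ker Q\subseteq\ker e$, and the reverse inclusion is part of (i).

**(iii) ⇒ (i).** Every point of $X$ is a common zero of $\ker Q=\ker e$. No point $y\notin X$ is, because $p_y\in\ker e$ and $p_y(y)=1$.

**(ii) ⇒ (iii).** Composing with an injective map does not change the kernel.

**(iii) ⇒ (ii).** The vectors $e(p_y)$ with $y\in X$ are the standard basis of $K^X$, so $e$ is onto. Since $\ker e=\ker Q$, the rule $\eta(e(p))=Q(p)$ gives a well-defined injective linear map on $K^X$. ∎

## 3. The scope of the argument

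The proof of Theorem 1 is complete. This section records what else the same argument gives.

### 3.1. The exact condition and the relative theorem

Let $W$ be a vector space of $K$-valued functions on a set $Y$, or a space of polynomials with $Y=K^n$. Let $X\subseteq Y$ be finite, and let $e\colon W\to K^X$ be evaluation. Conditions (i)–(iii) make sense for a single linear map $Q$ defined on $W$, with common zeros taken in $Y$.

**Proposition 2.** *Conditions (i)–(iii) are equivalent for every linear map $Q$ from $W$ to a finite-dimensional space if and only if, for each $y\in Y$, some $p_y$ satisfies $(*)$.*

*Proof.* The four implications in §2 use only $(*)$.

Conversely, let $Q$ be $e$ with codomain $e(W)$. Then (iii) holds, and hence so do (i) and (ii). Condition (ii) gives $\dim e(W)\ge|X|$, so $e$ is onto and $p_y$ exists for $y\in X$. For $y\notin X$, condition (i) gives an element of $\ker e$ that is nonzero at $y$. Rescaling it gives $p_y$. ∎

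**Corollary 3** ([KRO, Theorem 6.8]). *Let $Y\subseteq K^n$ be an algebraic set containing $X$. Theorem 1 remains true when $S_{J_d}$ is replaced by its image in $K[Y]=S/I(Y)$ and common zeros are taken in $Y$.*

*Proof.* This image is the space of restrictions to $Y$ of polynomials in $S_{J_d}$. For large $d$, the restrictions of the products (1) satisfy $(*)$. ∎

In [KRO] the maps of Corollary 3 are written as matrices in a monomial basis of this image. The choice of basis plays no role.

### 3.2. The hypothesis on the sets $J_d$

The hypothesis is worded in [KRO] as follows:
$$
J_d\subseteq J_{d+1}\ \text{ for all large }d,\qquad\bigcup_{d\in\mathbb N}J_d=\mathbb N^n.\tag{2}
$$
Their proof infers that $J_d$ eventually contains all monomials of degree at most $|X|$, in agreement with our reading in §1. Taken literally, however, (2) allows finitely many monomials to occur early and then disappear.

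On that reading the theorem can fail. Take $n=1$, $J_0=\{0\}$ and $J_d=\{1,\dots,d\}$ for $d\ge1$. Let $X=\{1\}$ and $Q_d=e_d$. Then (ii) and (iii) hold. Condition (i) fails, because $0\in Z(\ker Q_d)$ for all $d\ge1$.

Losing the constant monomial is the only obstruction.

**Proposition 4.** *Let the finite sets $J_d$ satisfy (2), read literally. The equivalence in Theorem 1 holds for all $X$ and $(Q_d)$ if and only if $1\in S_{J_d}$ for all large $d$.*

*Proof.* Let the sets increase from the index $d_0$ on. If the condition fails, then $1\notin S_{J_d}$ for every $d\ge d_0$, so the origin is a common zero of $S_{J_d}$. For any $X$ avoiding the origin, $Q_d=e_d$ then satisfies (iii) but not (i).

Suppose the condition holds. Since $\bigcup_{d<d_0}J_d$ is finite, there is an $N\ge1$ such that each monomial of degree at least $N$ lies in $J_d$ for all large $d$.

If $a_j\ne y_j$, then $m(a)\ne m(y)$ for some $m\in\{x_j^N,x_j^{N+1}\}$. Otherwise we would have $a_j^N=y_j^N$ and $y_j^N(a_j-y_j)=0$, which forces $y_j=a_j=0$.

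Replace the factor belonging to $a$ in (1) by
$$\frac{m-m(a)}{m(y)-m(a)}.$$
The resulting products involve only $1$ and monomials of degree between $N$ and $(N+1)|X|$. This is a finite set of monomials independent of $y$. Hence $(*)$ holds for all large $d$, and Proposition 2 applies. ∎

Restricting these products to $Y$ proves Corollary 3 under the same weaker hypothesis.

### 3.3. Smaller spaces

For a nonempty set $D$ of monomials, its *border* is
$$\partial D=(x_1D\cup\dots\cup x_nD)\setminus D.$$
We set $\partial\emptyset=\{1\}$.

The finer degree bound of [KMO] also follows from an explicit formula. Suppose that $1\in S_D$ and that evaluation $S_D\to K^X$ is onto. For $a\in X$, choose $p_a\in S_D$ equal to $1$ at $a$ and to $0$ on the rest of $X$. For $y\notin X$, put
$$
p_y=1-\sum_{a\in X}\frac{x_j-y_j}{a_j-y_j}\,p_a,\qquad j=j(a,y).
$$
Substitution gives $p_y(y)=1$ and $p_y=0$ on $X$. So $(*)$ holds for $W=S_{D\cup\partial D}$, and therefore
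$$Z\bigl(I(X)\cap S_{D\cup\partial D}\bigr)=X.$$

When $D$ consists of all monomials up to a given total degree, this is [KMO, Theorem 3.3]. No monomial order is involved, so the formula applies equally to boxes and hyperbolic crosses. Statements of this kind are familiar from the theory of border bases (see [Mou]), and I claim only the short proof.

## 4. Möller's theorem

Fix a monomial order. A set $D$ of monomials is a *distinguished order ideal* if every monomial in $D$ is smaller than every monomial outside $D$. Such a set is automatically closed under taking divisors.

A set $G$ of nonzero elements of an ideal $I$ is a *Gröbner basis* if the leading monomial of each nonzero element of $I$ is divisible by the leading monomial of some element of $G$.

**Theorem 5** (Möller; [KRO, Theorem 3.10]). *Let $X\subseteq K^n$ be finite, and let $D$ be a distinguished order ideal such that evaluation $S_D\to K^X$ is onto. Then $I(X)$ has a Gröbner basis $G\subseteq S_{D\cup\partial D}$ with*
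$$|G|=|D|+|\partial D|-|X|.$$

*Proof.* Let $U$ be the kernel of the surjective evaluation map $S_{D\cup\partial D}\to K^X$. Let $G$ be an echelon basis of $U$, that is, one element of $U$ for each leading monomial that occurs in $U$. Rank–nullity gives the stated value of $|G|$.

Let $0\ne p\in I(X)$ have leading monomial $t$. It suffices to find an element of $U$ whose leading monomial divides $t$.

If $t\in D$, then all monomials of $p$ lie in $D$, so $p$ itself lies in $U$.

If $t\notin D$, let $s$ have least degree among the monomials that divide $t$ and lie outside $D$. Either $s=x_js'$ with $s'\in D$, or $s=1$ and $D=\emptyset$. In both cases $s\in\partial D$. Choose $q\in S_D$ agreeing with $s$ on $X$. Then $s-q\in U$, and its leading monomial is $s$ because $s$ exceeds every monomial in $D$. ∎

**Remarks.** The proof covers infinite $D$, with the count read as $|G|+|X|=|D|+|\partial D|$. Indeed, $G$ is linearly independent because its leading monomials are distinct. It spans $U$ because repeated cancellation of leading terms terminates in a well-order. The proof also applies to any ideal $I$ with $S_D+I=S$, radical or not, on replacing $K^X$ by $S/I$ and $|X|$ by $\dim S/I$.

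**Comparison with earlier proofs.** The proof in [KRO] has three stages.

1. Lemma 3.4 invokes the theorem that the normal set of $I(X)$ is a basis of $S/I(X)$. It also constructs a special interpolating subset $C\subseteq D$ by induction.
2. The five-part Lemma 3.8 identifies $C$ with the normal set.
3. A case analysis locates the minimal generators of the initial ideal.

The total-degree argument in [KMO, Lemmas 3.1 and 3.2, Theorem 3.3] also passes through normal sets.

The proof above takes a minimal divisor *outside $D$* in place of a minimal generator of the initial ideal, and it counts by rank–nullity. The normal set then never appears, and the first two stages are unnecessary. The devices of subtracting an interpolant from a monomial and of eliminating in an evaluation matrix go back to Möller and Buchberger [MB]. See [Sau, §2] for their analogue for H-bases.
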